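\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\co}{\mathrm{co}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
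\newcommand{\uHom}{\mathcal{H}\mathit{om}}
\newcommand{\Lotimes}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title[The Hochschild calculus of a Lie algebroid]{The Hochschild calculus of a Lie algebroid over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calaque, Rossi and Van den Bergh showed that the standard complexes of a locally free Lie algebroid of finite rank in characteristic zero compute Ext and Tor over its jet algebra, with their cup and cap products. We extend this comparison to the whole Hochschild calculus, at the level of complexes, for every flat Lie algebroid over every commutative ring. With relative derived functors flatness is not needed either.

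To achieve this we replace jet modules by comodules. A first appendix shows that the replacement is forced. A second one identifies the calculus of the tangent algebroid of a smooth variety with that of its category of perfect complexes.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cL$ be a Lie algebroid on a ringed site $(X,\cO)$ over a commutative ring $k$, with enveloping algebra $U$ and jet algebra $J=\uHom_\cO(U,\cO)$. When $k$ is a field of characteristic zero and $\cL$ is locally free of finite rank $d$, Calaque, Rossi and Van den Bergh \cite{CRV} put
\begin{equation}\label{eq:crv}
\begin{split}
\HH^n_\cL(X)&=\Ext^n_J(\cO,\cO),\\
\HH_n^\cL(X)&=\Ext^{d-n}_J(\wedge^d\cL,\cO)\cong R^{-n}\Gamma(X,\cO\Lotimes_J\cO).
\end{split}
\end{equation}
Their main result \cite[Theorem 13.1]{CRV}, which extends work of Yekutieli \cite{Ye}, identifies these groups with the hypercohomology of the complexes $\HC^\bullet$ of poly-differential operators and $\HC_\bullet$ of poly-jets, compatibly with cup and cap products.

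Two questions remain. The standard complexes also carry a Gerstenhaber bracket, a Lie derivative, a Connes differential and many higher operations. Do these have a meaning on the derived side? Furthermore the standard complexes exist for any $\cL$ and any $k$. What do they compute in general?

We answer both questions in Theorem \ref{th:main}. For flat $\cL$ we define Hochschild (co)homology in the category of $U$-comodules (see \eqref{eq:def}). This agrees with \eqref{eq:crv} under the hypotheses of \cite{CRV}. Flat comodules form a monoidal category with a trace, and any multiplicative acyclic resolution of the unit object yields all the operations just listed. We connect the result to the standard complexes by a zigzag of quasi-isomorphisms which commute strictly with every operation. There is no condition on $k$ or on the rank. On general sites $\HC_\bullet$ has to be read as a derived dual, but this makes no difference for locally free algebroids on schemes or manifolds, or in the setting of \cite{CRV}. For non-flat $\cL$ we prove the same statement with relative derived functors.

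One might hope to keep the definition \eqref{eq:crv}. In Appendix \ref{app:A} we show that this is impossible. Among non-zero Lie algebroids which are either locally free of constant rank, or of finite type on an integral scheme over a field, the comparison with abstract $J$-modules holds \emph{only} for those which are locally free of finite rank in characteristic zero. In Appendix \ref{app:B} we prove that for the tangent algebroid of a smooth variety in characteristic zero the standard calculus is, at the level of complexes, that of the DG-category $\Perf(X)$.

Let us indicate the closest earlier work. Over a ring, the calculus on the standard complexes was studied by Kowalzig and Kr\"ahmer \cite{KK} and by Kowalzig \cite{Ko1,Ko2}. In particular \cite{Ko2} treats flat Hopf algebroids and interprets these complexes as Cotor and Coext, so Proposition \ref{pr:cup} below is a sheaf version of known facts. In those papers the operations are defined by formulas on the standard complexes. The idea of extracting braces from the co-Hochschild complex of a resolution of a monoidal unit is due to Lowen and Van den Bergh \cite{LV2}. They assume enough projectives, which we do not have, and they carry out the comparison for the cochains of an associative algebra. For traces on monoidal categories and their Hochschild chains see \cite{Ka} and \cite[\S14.1]{Ta}. For smooth varieties, the comparison with categorical Hochschild cochains as DG-Lie algebras is contained in \cite[Theorem 3.1]{VdB} together with \cite{LV1}, and Farr \cite{Fa} compares the Gerstenhaber structure with that of Lurie's center. What Appendix \ref{app:B} adds is the simultaneous treatment of chains and of all operations. We do not compare our operations with those coming from $\infty$-categorical solutions of Deligne's conjecture.

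\section{Notation and conventions}
From now on $k$ is any commutative ring and $\cO$ is a sheaf of commutative $k$-algebras. Unadorned tensor products are over $\cO$. We write $\uHom$ for sheaves of local morphisms, and all elements are local sections. The Koszul sign rule is understood, and double complexes are identified with their total complexes.

\section{Preliminaries}
\subsection{Pairs}
Let $S$ be a non-empty finite cyclically ordered set. For $s\in S$ and $m\ge0$ let $S(s,m)$ be obtained from $S$ by replacing $s$ with a string of $m$ points.

\begin{definition}\label{def:pair}
A \emph{pair} $(\cP,\cN)$ consists of the following data in complexes of sheaves of $k$-modules.
\begin{enumerate}
\item A non-symmetric operad $\cP$ with degree zero cocycles $\mu\in\cP(2)$, $e\in\cP(0)$ satisfying the associativity and unit identities.
\item Complexes $\cN(S)$, functorial for isomorphisms, with natural actions
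\[
\cP(m)\otimes_k\cN(S(s,m))\to\cN(S)\qquad(S(s,m)\neq\emptyset).
\]
The identity of $\cP$ acts trivially and actions at distinct points commute. Acting by $f$ at the $i$-th point of the string and then by $g$ at $s$ is the same as acting by $g\circ_if$ at $s$.
\end{enumerate}
\end{definition}
Put $\cN(n)=\cN(\mathbb Z/(n+1))$. Then $\cN$ is a cyclic opposite $\cP$-module in the sense of \cite{Ko1}. The basic example is $\cP(m)=\Hom_k(\Lambda^{\otimes_km},\Lambda)$, $\cN(S)=\Lambda^{\otimes_kS}$ for an algebra $\Lambda$.

\subsection{Operations}
As in this example, $\mu$ and $e$ make $\cP$ cosimplicial and $\cN$ cyclic. We obtain complexes
\[
C^\bullet(\cP)=\prod_n\cP(n)[-n],\qquad C_\bullet(\cN)=\prod_n\cN(n)[n].
\]
Except in Appendix \ref{app:B}, where chains are totalized by direct sums, $\cP(n)$ lives in degrees $\ge0$. A homogeneous cochain then has finitely many components, so it acts on the second product.

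By a \emph{natural operation} we mean one which is given, in each arity, by a linear combination of composites of the structure maps of a pair. Examples are the cup and cap products, the Gerstenhaber bracket, the Lie derivative and Connes' differential (see \cite{Ko1} for formulas and for the homotopies relating them). These five are morphisms of complexes, so they pass to hypercohomology, where we call them the \emph{calculus} of the pair. Further examples are the braces and the operations of Kontsevich and Soibelman \cite{KS}.

A morphism of pairs commutes with all natural operations. An \emph{equivalence} is a zigzag of morphisms of pairs which induce quasi-isomorphisms on both complexes.

\section{Enveloping algebras, comodules and bicomodules}
\subsection{Enveloping algebras}
We regard $U$ as an $\cO$-module by left multiplication. Right multiplication is used only in tensor products marked $\otimes^r$, and we put $\Ind N=U\otimes^rN$. Left $U$-modules are $\cO$-modules with a flat $\cL$-connection. They form a closed symmetric monoidal category $\Mod(U)$ under $\otimes$ and $\uHom_\cO$. The comultiplication $\Delta:U\to U\otimes U$ and the counit $\epsilon:U\to\cO$ are $U$-linear, so $U$ is a cocommutative coalgebra in $\Mod(U)$.

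For an $\cO$-module $N$ and a $U$-module $V$ there is an isomorphism of $U$-modules
\begin{equation}\label{eq:proj}
\Ind(N\otimes V)\cong\Ind(N)\otimes V,\qquad 1\otimes(n\otimes v)\mapsto(1\otimes n)\otimes v,
\end{equation}
since both sides represent $V'\mapsto\Hom_\cO(N,\uHom_\cO(V,V'))$.

We call $\cL$ \emph{flat} if it is flat over $\cO$. The following form of Rinehart's theorem \cite{Ri} is known (cf.\ \cite[\S2.9]{BD}). We give a proof which is valid on any site.

\begin{lemma}\label{le:pbw}
If $\cL$ is flat then $\gr U=\Sym\cL$. Hence $U$ is flat over $\cO$ and $\Ind$ is exact and faithful.
\end{lemma}
\begin{proof}
Make $\cL[t]$ into a Lie algebroid over $\cO[t]$ by multiplying bracket and anchor by $t$. Its enveloping algebra $W$ is graded, with $t$ and $\cL$ in degree one. We have $W/tW=\Sym\cL$ and $W/(t-1)W=U$, so it suffices to show that $t$ acts injectively on $W$.

Consider Rinehart's complex $Z_i=W\otimes^r\wedge^i\cL$, augmented by $\epsilon:W\to\cO[t]$. It is exact at $Z_0$ and $Z_1$. Indeed $\ker\epsilon$ and $Z_1/dZ_2$ both represent the functor which sends a $W$-module $M$ to the set of $1$-cocycles with values in $M$, that is, of flat connections on $M\oplus\cO[t]$ making it an extension of $\cO[t]$ by $M$. Modulo $t$ we get the Koszul complex of $\cL$, which is exact by flatness \cite[I.4.3.1]{Il}.

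Assume $t$ is injective on $W_{n-1}$ and let $z\in W_n$, $tz=0$. Then $\epsilon(z)=0$, so locally $z=dx$ with $x\in W_{n-1}\otimes^r\cL$, and $tx=dy$ with $y\in Z_2$. As $y$ is a cycle modulo $t$, locally $y=dw+ty'$. Thus $t(x-dy')=0$. Flatness of $\cL$ gives $x=dy'$, whence $z=0$.

Finally $\Sym^n\cL$ is flat, so $U$ and $U/\cO$ are flat on both sides.
\end{proof}

\subsection{Comodules}\label{ss:comod}
Let $\Comod(U)$ be the category of right comodules over the $\cO$-coalgebra $U$. The group-like element $1$ makes every $\cO$-module into a comodule. The right adjoint of this construction is
\[
M^\co=\{m\mid\rho(m)=m\otimes1\}=\uHom_{\Comod(U)}(\cO,M).
\]
Assume $\cL$ is flat. Then $\Comod(U)$ is abelian, and the forgetful functor is exact with exact right adjoint $N\mapsto N\otimes U$. So there are enough injectives, and $(-)^\co$ preserves them. Since $(N\otimes U)^\co=N$, resolving $N$ by injectives shows that the cofree comodules $N\otimes U$ are acyclic for $(-)^\co$.

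If $\cL$ is locally free of finite rank then $U$ is the union of the subcoalgebras $F^nU$, which are locally free of finite rank. A comodule is then a $J$-module whose sections are locally killed by the annihilator of some $F^nU$. In characteristic zero this is the category $\operatorname{Dis}(J)$ of \cite[\S9]{CRV}.

\subsection{Bicomodules}
By a \emph{bicomodule} we always mean a $U$-bicomodule in $\Mod(U)$: a $U$-module $M$ with commuting $U$-linear coactions $\lambda:M\to U\otimes M$ and $\rho:M\to M\otimes U$. We write $\one$ for the bicomodule $U$. Bicomodules of the form $U\otimes V\otimes U$ with $V\in\Mod(U)$ are called \emph{cofree}. The \emph{trace} of $M$ is the $U$-module
\[
\Tr M=\ker(\rho-\mathrm{flip}\circ\lambda:M\to M\otimes U).
\]
The next result is a variant of the fundamental theorem on Hopf modules.

\begin{proposition}\label{pr:hopf}
Let $\cL$ be flat. Then $\Ind$ is an equivalence from $\Mod(\cO)$ to left comodules in $\Mod(U)$, and from $\Comod(U)$ to bicomodules. The latter sends $\cO$ to $\one$ and $N\otimes U$ to $\Ind(N)\otimes U$. Moreover
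\begin{equation}\label{eq:tr}
\Tr(\Ind M)=\Ind(M^\co).
\end{equation}
\end{proposition}
\begin{proof}
The functor $\Ind$ is left adjoint to the forgetful functor, and it is exact and faithful. By Beck's theorem it is comonadic. By \eqref{eq:proj} with $N=\cO$ the comonad is $U\otimes-$; its structure maps are induced by $\Delta$ and $\epsilon$, as one sees on the generators $1\otimes v$. This is the first equivalence. By \eqref{eq:proj} with $V=U$ it intertwines the comonads $-\otimes U$ on the two sides, which gives the second one.

Under $\Ind(M)\otimes U\cong\Ind(M\otimes U)$ the map defining $\Tr(\Ind M)$ is induced from $m\mapsto\rho(m)-m\otimes1$, again by inspection on generators. Exactness of $\Ind$ yields \eqref{eq:tr}.
\end{proof}

\section{The standard complexes}
Here $\cL$ is arbitrary. Fix a bounded below complex $E$ of $U$-modules. The \emph{standard pair} is
\[
\cP_\st(n)=U^{\otimes n}=\uHom_U(U,U^{\otimes n}),\qquad \cN_\st(S)=\uHom_U(U^{\otimes S},E).
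\]
An element $f\in U^{\otimes m}$ corresponds to the map $D\mapsto Df$. We obtain $g\circ_if$ by applying this map to the $i$-th factor of $g$. The action at $s$ is the transpose of applying it to the factor indexed by $s$. Finally $e=1\in\cO$ and $\mu=1\otimes1$.

We write $\HC^\bullet$ and $\HC_\bullet(E)$ for the two complexes, and $\HC_\bullet=\HC_\bullet(\cO)$. Thus $\HC^\bullet$ is the tensor algebra of $U$ over $\cO$, with differential
\[
dy=1\otimes y+\sum_{i=1}^n(-1)^i\Delta_i(y)+(-1)^{n+1}y\otimes1\qquad(y\in U^{\otimes n}).
\]
By \eqref{eq:proj}, restriction to $1\otimes U^{\otimes n}$ identifies $\HC_\bullet(E)$ with $\uHom_\cO(\HC^\bullet,E)$. The cap product with $f$ becomes the transpose of left multiplication by $f$.

If $\cL$ is locally free of finite rank and $E=\cO$, then $\cN_\st(n)$ is the sheaf of horizontal sections of $J^{\hat\otimes n+1}$ for the Grothendieck connection. So, up to signs depending only on degrees, we recover the complexes and operations of \cite{CRV,CRV2}.

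Assume $\cL$ is flat and $\cO\to E$ is an injective resolution in $\Mod(U)$. Since $\Ind$ is exact, $E$ consists of injective $\cO$-modules. So $\HC_\bullet(E)$ is the derived dual of $\HC^\bullet$.

\begin{lemma}\label{le:dual}
Let $\cL$ be locally free and let $E$ be as just described. Then $\HC_\bullet\to\HC_\bullet(E)$ is a quasi-isomorphism in each of the following cases.
\begin{enumerate}
\item[(a)] $\cL$ has finite rank and $\cO$ is a $\mathbb Q$-algebra.
\item[(b)] Every object of the site is covered by objects $Y$ with $H^{>0}(Y,\cO)=0$.
\end{enumerate}
\end{lemma}
Condition (b) holds on schemes, analytic spaces and smooth manifolds.
\begin{proof}
We may assume $\cL$ has an ordered basis $(l_i)$. The ordered monomials $l^a$ form a basis of $U$, and
\begin{equation}\label{eq:binom}
\Delta(l^a)=\sum_b\binom ab\,l^b\otimes l^{a-b}.
\end{equation}
Hence $\HC^\bullet=\cO\otimes_{\mathbb Z}\Theta$, where $\Theta$ is the cobar complex of a polynomial ring over $\mathbb Z$ on primitive generators. Let $Z$ be the cone of $\cO\to E$. We need that $Y\mapsto\Hom_{\mathbb Z}(\Theta,Z(Y))$ is an acyclic complex of sheaves. In case (a), $\Theta\otimes_{\mathbb Z}\mathbb Q$ is homotopy equivalent to a finite-dimensional exterior algebra with zero differential, and the claim follows. In case (b), $Z(Y)$ is acyclic for the given $Y$, and $\Theta$ is K-projective, being a complex of free abelian groups.
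\end{proof}

\section{Hochschild (co)homology for flat Lie algebroids}
Let $\cL$ be flat and put $\cH=R\uHom_{\Comod(U)}(\cO,\cO)\in D(\Mod(\cO))$. We define
\begin{equation}\label{eq:def}
\begin{split}
\HH^n_\cL(X)&=\Ext^n_{\Comod(U)}(\cO,\cO)=R^n\Gamma(X,\cH),\\
\HH_n^\cL(X)&=\Ext^{-n}_\cO(\cH,\cO).
\end{split}
\end{equation}
The Yoneda algebra $\HH^\bullet_\cL(X)$ acts on $\cH$ through the second argument, and by transposition on $\HH_\bullet^\cL(X)$.

In the setting of \cite{CRV} we have $\cH=R\uHom_J(\cO,\cO)$ by \cite[Lemma 9.2]{CRV}. This is the $\cO$-dual of $\cO\Lotimes_J\cO$, which is perfect by the local Koszul resolution. So \eqref{eq:def} agrees with \eqref{eq:crv}.

\begin{proposition}\label{pr:cup}
Let $\cO\to E$ be an injective resolution in $\Mod(U)$. There is a canonical isomorphism $\HC^\bullet\cong\cH$. It induces isomorphisms
\[
\Phi:R^n\Gamma(X,\HC^\bullet)\to\HH^n_\cL(X),\qquad\Psi:\HH_n^\cL(X)\to R^{-n}\Gamma(X,\HC_\bullet(E))
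\]
under which the cup and cap products correspond to the Yoneda product and its action.
\end{proposition}
\begin{proof}
Let $\cR^n=U^{\otimes n}\otimes U$, with coaction on the last factor and differential $dx=1\otimes x+\sum_{i=1}^{n+1}(-1)^i\Delta_i(x)$. This is the cobar resolution of $\cO$; a contraction is given, up to sign, by applying $\epsilon$ to the last factor. Its terms are cofree, so $\cH=\cR^\co=\HC^\bullet$. This defines $\Phi$ and $\Psi$.

Concatenation makes $\cR$ a left DG-module over $\HC^\bullet$, acting by comodule maps. Represent $a\in R^p\Gamma(X,\HC^\bullet)$ by a diagram $\cO\leftarrow F\to\HC^\bullet[p]$, where $F$ is a K-flat resolution of $\cO$. We obtain a diagram of comodules
\[
\cR\xleftarrow{\ \sim\ }F\otimes\cR\longrightarrow\cR[p].
\]
Restricting along $\cO\to\cR$ shows that it represents $\Phi(a)$. Taking coinvariants gives $\HC^\bullet\leftarrow F\otimes\HC^\bullet\to\HC^\bullet[p]$. The left arrow is still a quasi-isomorphism, so these coinvariants are derived ones. Hence $\Phi(a)$ acts on $\cH=\HC^\bullet$ as left multiplication by $a$. Applying $R\Gamma(X,-)$ gives the claim on cup products, and applying $\operatorname{RHom}_\cO(-,\cO)$ gives the claim on cap products.
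\end{proof}

\section{Convolution and trace}
Again $\cL$ is arbitrary. For a right comodule $M$ and a left comodule $N$ in $\Mod(\cO)$ we denote the cotensor product by
\[
M\star N=\ker(\rho\otimes1-1\otimes\lambda:M\otimes N\to M\otimes U\otimes N).
\]
Call $N$ \emph{tame} if $V\otimes(M\star N)\to(V\otimes M)\star N$ is an isomorphism for all $\cO$-modules $V$ and all $M$, on $X$ and on each object of the site. Let $\cF$ be the category of bicomodules which are tame as left comodules. It is closed under finite sums and summands. It contains $\one$ and the cofree bicomodules, because $M\star(U\otimes V)=M\otimes V$.

\begin{lemma}\label{le:mon}
$(\cF,\star,\one)$ is a monoidal category. For $M_i\in\cF$, the trace $\Tr(M_0\star\cdots\star M_n)$ is the subsheaf of $M_0\otimes\cdots\otimes M_n$ on which the right coaction of $M_i$ agrees with the left coaction of $M_{i+1}$ for all $i\in\mathbb Z/(n+1)$.
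\end{lemma}
\begin{proof}
If $N$ is tame then $M\star N\subset M\otimes N$ remains the kernel of its defining map after tensoring with any $V$. Taking $V=U$ we see that the outer coactions restrict to $M\star N$. If $N,P\in\cF$ and $M$ is any right comodule, we see in the same way that $(M\star N)\star P$ and $M\star(N\star P)$ both equal the common kernel of the two defining maps on $M\otimes N\otimes P$. This gives associativity, and shows that $N\star P$ is tame. The unit isomorphisms are induced by $\epsilon$, and coherence is inherited from $\otimes$.

By induction, $V\otimes(M_0\star\cdots\star M_n)$ is the subsheaf of $V\otimes M_0\otimes\cdots\otimes M_n$ defined by the conditions for $i<n$. Taking $V=\cO$ and $V=U$ gives the description of the trace.
\end{proof}
It follows that the flip restricts to a natural isomorphism $\Tr(M\star N)\cong\Tr(N\star M)$, and that the trace of a product depends only on the cyclic order of the factors. A morphism applied to a segment of such a cyclic word induces a well-defined map on traces.

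A comodule $M$ has a second $\cO$-action $m\cdot f=\sum m_{(1)}(f)\,m_{(0)}$, where $\rho(m)=\sum m_{(0)}\otimes m_{(1)}$. We write $M\otimes'N$ for the tensor product formed with this action.

\begin{lemma}\label{le:flat}
Let $\cL$ be flat and let $N$ be an $\cO$-flat comodule. Then $M\star\Ind N\cong M\otimes'N$ for every right comodule $M$. In particular $\Ind N\in\cF$ and $-\star\Ind N$ is exact. Under Proposition \ref{pr:hopf} the $\cO$-flat comodules form a monoidal subcategory of $\cF$, with product $\otimes'$.
\end{lemma}
\begin{proof}
By flatness $M\star\Ind N=(M\star U)\otimes^rN$. Under $M\star U\cong M$, right multiplication on $U$ becomes the second action. This proves the formula, and tameness and exactness follow from it. The inverse of $\Ind$ is $\cO\star-$. So for flat $M$ the bicomodule $\Ind M\star\Ind N$ corresponds to $(\cO\star\Ind M)\star\Ind N=M\otimes'N$, which is flat.
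\end{proof}
For the tangent algebroid of a smooth variety in characteristic zero, comodules are $\cO$-bimodules supported on the diagonal, and $\star$ is their usual tensor product.

\section{The pair attached to an algebra}
By an \emph{algebra} we mean a unital DG-algebra $A$ in $\cF$, concentrated in degrees $\ge0$. Let $u:\one\to A$ be its unit. The \emph{Amitsur complex} $\Am(A)$ is the total complex of the cosimplicial object $n\mapsto A^{\star n+1}$, whose cofaces insert $u$. It is again an algebra, the product being concatenation followed by multiplication of the two adjacent factors.

Draw a cyclically ordered set $S$ on a circle and put a copy of $A$ on each of the $|S|$ arcs. Let $T_A(S)$ be the trace of this cyclic word. We define
\begin{equation}\label{eq:pairA}
\cP_A(n)=\uHom(\one,A^{\star n+1}),\qquad\cN_A(S)=\uHom_U(T_A(S),E),
\end{equation}
where the first $\uHom$ is taken in bicomodules.

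An element $f\in\cP_A(m)$ acts at any gap in a word in $A$, as follows. First insert the $m+1$ factors produced by $f$ in the gap. Then multiply the first new factor with its left neighbour and the last new factor with its right neighbour. In this way one gap is replaced by $m$ gaps. We define $g\circ_if$ by letting $f$ act at the $i$-th gap of the target of $g$. Letting $f$ act at $s\in S$ gives $T_A(S)\to T_A(S(s,m))$, which we transpose.

\begin{proposition}\label{pr:pair}
With identity $u\star u$, $e=u$ and $\mu=u\star u\star u$, \eqref{eq:pairA} is a pair. We have
\begin{equation}\label{eq:am}
C^\bullet(\cP_A)=\uHom(\one,\Am A),\qquad C_\bullet(\cN_A)=\uHom_U(\Tr\Am A,E).
\end{equation}
A morphism of algebras $A\to A'$ induces morphisms of pairs
\begin{equation}\label{eq:zig}
(\cP_A,\cN_A)\leftarrow(\cP_A,\cN_{A'})\to(\cP_{A'},\cN_{A'}).
\end{equation}
\end{proposition}
\begin{proof}
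In a composite of actions, an insertion never falls between two factors which have already been multiplied. By functoriality of $\star$ we may therefore do all insertions first and all multiplications afterwards. By associativity the result depends only on the places of the insertions and on the blocks which are multiplied. These are the same on both sides of each associativity or commutation axiom in Definition \ref{def:pair}. By Lemma \ref{le:mon} this argument applies to cyclic words as well, and the actions are natural for rotations.

By unitality $u\star u$ acts trivially and $\mu$ acts by inserting $u$ in the gap. Also $(u\star u)\circ_1f=f$, $\mu\circ_2f=u\star f$ and $\mu\circ_1f=f\star u$. This gives the remaining axioms. It also shows that the cofaces of $\cP_A$ are those of the Amitsur complex. Cutting the circle at $0\in\mathbb Z/(n+1)$ shows the same for the transposed faces of $\cN_A$, whence \eqref{eq:am}.

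Finally $A\to A'$ induces a map of operads $\cP_A\to\cP_{A'}$ and a compatible map $T_A\to T_{A'}$. Transposing the latter gives \eqref{eq:zig}.
\end{proof}

\begin{remark}\label{re:lvdb}
Let $Q=A\star A$ be Sweedler's coring in the category of $A$-bimodules. Its $n$-th tensor power over $A$ is $A^{\star n+1}$, so $\cP_A$ is the coendomorphism operad of $Q$. If $A$ is one of the resolutions of $\one$ considered in \S\ref{se:res}, then the counit $Q\to A$ is a quasi-isomorphism from a free bimodule to the unit object. Thus $C^\bullet(\cP_A)$ is a co-Hochschild complex as in \cite{LV2}.
\end{remark}

Let $K$ be the cofree bicomodule $U\otimes U$. It is an algebra with unit $\Delta$ and product $1\otimes\epsilon\otimes1:K\star K=U\otimes U\otimes U\to K$.

\begin{proposition}\label{pr:K}
$(\cP_K,\cN_K)$ is the standard pair. If $\cL$ is flat then $\Am K=\Ind\cR$.
\end{proposition}
\begin{proof}
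We have $K^{\star n+1}=U\otimes U^{\otimes n}\otimes U$, with one inner factor for each gap. Likewise $\Delta^{\otimes S}$ identifies $U^{\otimes S}$ with $T_K(S)$. By cofreeness $\cP_K(m)=\uHom_U(U,U^{\otimes m})$, and $f\in U^{\otimes m}$ corresponds to the bicomodule map
\[
D\mapsto\sum D_{(1)}\otimes D_{(2)}f\otimes D_{(3)}.
\]
Insertion applies this map to the factor sitting at the gap. The two multiplications then apply $\epsilon$ to $D_{(1)}$ and $D_{(3)}$. The net effect is $D\mapsto Df$, as in the standard pair. The last claim follows from \eqref{eq:proj}, by comparing the differentials on the generators $1\otimes x$.
\end{proof}

\section{Resolutions of the unit}\label{se:res}
\begin{definition}\label{def:res}
Let $I$ be an algebra.
\begin{enumerate}
\item $I$ is a \emph{split resolution} if its terms are summands of cofree bicomodules and $\one\to I$ is a homotopy equivalence of complexes of $U$-modules.
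\item If $\cL$ is flat, $I$ is a \emph{flat resolution} if its terms correspond to $\cO$-flat comodules, $\one\to I$ is a quasi-isomorphism, and the terms of all $I^{\star n}$, $n\ge1$, are acyclic for $\uHom(\one,-)$.
\end{enumerate}
\end{definition}
A split resolution is an injective resolution in the sense of relative homological algebra. So $\uHom(\one,I)$ and $\uHom_U(\Tr I,E)$ are the values of relative derived functors on $\one$.

In general $I$ has no reason to be related to $K$ by an algebra morphism. As with \v Cech complexes, we compare the two through their ``union'' $B=I\times K$.

\begin{lemma}\label{le:acyc}
Let $\cL$ be flat and let $M,N$ be bicomodules corresponding to flat comodules. Then $M\star K\star N$ is acyclic for $\uHom(\one,-)$.
\end{lemma}
\begin{proof}
By \eqref{eq:tr} and Lemma \ref{le:pbw}, acyclicity for $\uHom(\one,-)$ is the same as acyclicity for $\Tr$. We have $M\star K\star N=M\otimes N$, with the left coaction of $M$ and the right coaction of $N$.

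Let $N^j=N\otimes U^{\otimes j+1}$ be the cobar resolution of the right comodule $N$. It is split over $\cO$, so $M\otimes N^\bullet$ resolves $M\otimes N$. By Proposition \ref{pr:hopf} each $M\otimes N^j$ corresponds to a cofree comodule, and hence it is acyclic. Finally $\Tr(M\otimes N^\bullet)=N^\bullet\star M$, which is exact in positive degrees by Lemma \ref{le:flat}.
\end{proof}

\begin{proposition}\label{pr:am}
Let $A$ be one of $I$, $K$, $B$.
\begin{enumerate}
\item If $I$ is a split resolution, then the terms of $\Am A$ are summands of cofree bicomodules and $\one\to\Am A$ is a homotopy equivalence of complexes of $U$-modules.
\item If $I$ is a flat resolution, then $\Am A$ is a resolution of $\one$ by objects which are acyclic for $\uHom(\one,-)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first look at the terms. In case (1) it suffices to note that a $\star$-product of cofree bicomodules is cofree. In case (2) each term is a finite sum of words in $K$ and the terms of $I$. Words without $K$ are acyclic by hypothesis, and the others by Lemma \ref{le:acyc}.

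The map $r=\epsilon\otimes1:K\to\one$ is $U$-linear and right colinear, and it retracts the unit. Composing it with $B\to K$ gives such a retraction for $B$. Hence for $A=K$ or $A=B$ we have maps $r\star\id:A^{\star n+1}\to A^{\star n}$, $n\ge0$. They are left inverse to the zeroth coface and turn the $i$-th coface into the $(i-1)$-th. So they give a $U$-linear contraction of the augmented Amitsur complex.

Now let $A=I$. Let $Z$ be the cone of $\one\to I$ and let $M$ be a term of $I^{\star n}$, $n\ge1$. In case (1), $Z\star M$ is a summand of some $Z\otimes V\otimes U$, so it is contractible over $U$. In case (2) it is acyclic by Lemma \ref{le:flat}. A double complex which is bounded below in both directions and has contractible (resp.\ acyclic) columns is contractible (resp.\ acyclic). Hence $I^{\star n}\to I^{\star n+1}$ is a $U$-linear homotopy equivalence (resp.\ a quasi-isomorphism). The same then holds for $\one\to I^{\star n}$ and for $\Am\one\to\Am I$. It remains to note that $\one\to\Am\one$ is a homotopy equivalence, since the differential of $\Am\one$ is alternately zero and the identity.
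\end{proof}
The assertions about $K$ did not involve $I$. They show that resolutions exist: $\Am K$ is a split resolution, and it is a flat resolution if $\cL$ is flat, since the terms of its powers are sums of objects $K^{\star n}$.

\section{Main result}
We can now state and prove the comparison theorem.

\begin{theorem}\label{th:main}
Let $\cL$ be a Lie algebroid on a ringed site over a commutative ring.
\begin{enumerate}
\item Let $I$ be a split resolution and let $E$ be arbitrary, for example $E=\cO$. Then $(\cP_I,\cN_I)$ is equivalent to the standard pair. Its complexes are homotopy equivalent to $\uHom(\one,I)$ and $\uHom_U(\Tr I,E)$.
\item Assume $\cL$ is flat and $E$ is an injective resolution of $\cO$. For every flat resolution $I$ the pair $(\cP_I,\cN_I)$ is equivalent to the standard pair, and its complexes represent $\cH$ and $R\uHom_\cO(\cH,\cO)$. The resulting calculus on the groups \eqref{eq:def} is independent of $I$, and its products are the Yoneda product and its action. The equivalence induces
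\[
(\Phi,\Psi^{-1}):\bigl(R^\bullet\Gamma(X,\HC^\bullet),R^{-\bullet}\Gamma(X,\HC_\bullet(E))\bigr)\cong\bigl(\HH^\bullet_\cL(X),\HH_\bullet^\cL(X)\bigr).
\]
In particular this isomorphism preserves the cup and cap products, the Gerstenhaber bracket, the Lie derivative and Connes' differential.
\item Under the hypotheses of Lemma \ref{le:dual}, $\HC_\bullet(E)$ may be replaced by $\HC_\bullet$ in \textup{(2)}. This applies in the setting of \cite{CRV}, where the groups are those of \eqref{eq:crv}.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply \eqref{eq:zig} to the projections $B\to I$ and $B\to K$. We obtain morphisms of pairs
\begin{equation}\label{eq:main}
(\cP_I,\cN_I)\leftarrow(\cP_B,\cN_I)\to(\cP_B,\cN_B)\leftarrow(\cP_B,\cN_K)\to(\cP_K,\cN_K).
\end{equation}
The last pair is the standard one by Proposition \ref{pr:K}. By \eqref{eq:am}, the maps on complexes are identities or are obtained by applying $\uHom(\one,-)$ and $\uHom_U(\Tr(-),E)$ to
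\begin{equation}\label{eq:maps}
\Am I\leftarrow\Am B\to\Am K.
\end{equation}
These two maps, as well as the projection $\Am I\to I$, commute with the maps from $\one$.

(1) By Proposition \ref{pr:am}(1), the cone $Z$ of any of these three maps is contractible over $U$, is bounded below, and consists of summands of cofree bicomodules. The first property makes the complex of bicomodule maps from $Z$ to a cofree bicomodule acyclic. The other two then allow us to construct a contraction of $Z$ as a complex of bicomodules, degree by degree. So the three maps are homotopy equivalences, and they remain so after applying additive functors.

(2) By Proposition \ref{pr:am}(2), the maps \eqref{eq:maps} are morphisms between acyclic resolutions of $\one$. Hence the three cochain complexes represent $\cH$, and the maps between them represent the identity of $\cH$. By \eqref{eq:tr},
\[
C_\bullet(\cN_A)=\uHom_\cO(C^\bullet(\cP_A),E)\qquad(A=I,B,K).
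\]
Since $E$ is an injective resolution of $\cO$ over $\cO$, the chain complexes represent $R\uHom_\cO(\cH,\cO)$, again compatibly. Thus \eqref{eq:main} is an equivalence. As $\Am K=\Ind\cR$, it induces $(\Phi,\Psi^{-1})$. These maps do not depend on $I$, so neither does the calculus. The products are identified by Proposition \ref{pr:cup}.

(3) The map $\cO\to E$ induces a morphism of standard pairs. It is an equivalence by Lemma \ref{le:dual}.
\end{proof}

\appendix

\section{Modules over the abstract jet algebra}\label{app:A}
\subsection{Statement of the result}
For any $\cL$ the sheaf $J$ is a commutative $\cO$-algebra, augmented by $\alpha\mapsto\alpha(1)$. Let $J^c$ be the augmentation ideal. The uncompleted bar complex $\mathcal B_n=J\otimes J^{\otimes n}$ resolves the $J$-module $\cO$. The pairing between $J^{\otimes n}$ and $U^{\otimes n}$ gives maps
\begin{align*}
\Phi_J&:\HC^\bullet\to\uHom_\cO(J^{\otimes\bullet},\cO)=\uHom_J(\mathcal B,\cO)\to R\uHom_J(\cO,\cO),\\
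\Psi_J&:\cO\Lotimes_J\cO\to\cO\otimes_J\mathcal B=J^{\otimes\bullet}\to\HC_\bullet.
\end{align*}
In the setting of \cite{CRV} these are, up to signs, the comparison maps of that paper, because $\mathcal B$ maps to the completed bar resolution used there.

\begin{theorem}\label{th:conv}
Let $\cL\ne0$ and assume one of the following.
\begin{enumerate}
\item[(a)] $\cL$ is locally free of constant, possibly infinite, rank.
\item[(b)] $X$ is an integral scheme over a field $k$, and $\cL$ is quasi-coherent of finite type.
\end{enumerate}
Then $\Phi_J$ and $\Psi_J$ are both isomorphisms if and only if $\cL$ is locally free of finite rank and $\cO$ is a $\mathbb Q$-algebra.
\end{theorem}
We have not settled the case of algebroids which are not locally free on reducible or non-reduced schemes.

\subsection{Proofs}
The ``if'' part is \cite[Propositions 11.1 and 12.1]{CRV}, with ground field $\mathbb Q$. For the converse we need two lemmas.

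\begin{lemma}\label{le:A1}
Let $\cL$ be locally free of constant non-zero rank, and assume $\Psi_J$ is injective on first homology sheaves. Then $\cO/p\cO=0$ for every prime $p$. If the rank is infinite then $\cO=0$.
\end{lemma}
\begin{proof}
We work locally, with an ordered basis of $\cL$. For a prime $p$ take a basis element $l$ and put $u_i=l^{p^{2i}}$, $v_i=l^{p^{2i+1}}$ for $i\ge0$. For the last claim put $p=0$ and let $u_0,v_0,u_1,v_1,\dots$ be distinct basis elements. In both cases the $u_i,v_j$ are distinct monomials. They are primitive modulo $p$ by \eqref{eq:binom}, so
\begin{equation}\label{eq:uv}
\Delta(u_iv_j)\equiv u_iv_j\otimes1+u_i\otimes v_j+v_j\otimes u_i+1\otimes u_iv_j\pmod p.
\end{equation}
Let $\beta\in\HC_2=\uHom_\cO(U\otimes U,\cO)$ be $1$ on each $u_i\otimes v_i$ and $0$ on all other tensor products of monomials. Then $\alpha=\beta\circ\Delta$ lies in $J^c$. Since $\alpha=-\beta\circ d$, it is a boundary in $\HC_\bullet$.

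We have $H_1(\cO\Lotimes_J\cO)=J^c/(J^c)^2$, and $\Psi_J$ is induced, up to sign, by $J^c\subset J=\HC_1$. So locally $\alpha=\sum_{s=1}^N\alpha_s\alpha_s'$ with $\alpha_s,\alpha'_s\in J^c$. Evaluating on $u_iv_j$ and using \eqref{eq:uv} we get
\[
\delta_{ij}\equiv\sum_{s=1}^N\bigl(\alpha_s(u_i)\alpha'_s(v_j)+\alpha'_s(u_i)\alpha_s(v_j)\bigr)\pmod p
\]
for all $i,j$. Thus, modulo $p$, the identity matrix of size $2N+1$ factors through a free module of rank $2N$. This is only possible over the zero ring.
\end{proof}

\begin{lemma}\label{le:A2}
In case \textup{(b)} let $r$ be the generic rank of $\cL$. Assume $(r+1)!\neq0$ in $k$, and assume some stalk $\cL_x$ needs more than $r$ generators. Then $\Phi_J$ is not injective on $H^{r+1}$ at $x$.
\end{lemma}
\begin{proof}
Let $l_1,\dots,l_n$ be minimal generators of $\cL_x$ over $R=\cO_x$. Near $x$ we have the cocycle
\[
\omega=\sum_{\sigma\in S_{r+1}}\sgn(\sigma)\,l_{\sigma(1)}\otimes\cdots\otimes l_{\sigma(r+1)}.
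\]
Its value on $\alpha_1\otimes\cdots\otimes\alpha_{r+1}\in J^{\otimes r+1}$ is $\det(\alpha_i(l_j))$. This vanishes, because $X$ is integral and $l_1,\dots,l_{r+1}$ are dependent over the function field. So $\Phi_J$ kills the class of $\omega$. We show that this class is non-zero.

Let $\ff\subset R$ be generated by the coefficients of all relations $\sum a_il_i=0$. By minimality $\ff\ne R$. For $l\in\cL_x$ write $[l,l_i]=\sum_jc_{ij}l_j$. Bracketing a relation with $l$ gives a relation with coefficients $l(a_j)+\sum_ia_ic_{ij}$. Hence $l(\ff)\subset\ff$. It follows that $\cL_x/\ff\cL_x$ is a Lie algebroid over $R/\ff$, and it is free on the $l_i$. Let $\bar U$ be its enveloping algebra.

By Lemma \ref{le:pbw} there are linear forms $\xi_i:\bar U\to R/\ff$ with $\xi_i(1)=0$ and $\xi_i(l_j)=\delta_{ij}$. As $\bar U$ is cocommutative, the antisymmetrization of $\xi_1\otimes\cdots\otimes\xi_{r+1}$ vanishes on coboundaries. Its value on the image of $\omega$ is $(r+1)!\neq0$.
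\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Assume both maps are isomorphisms. Case (a) follows from Lemma \ref{le:A1}. In case (b), Lemma \ref{le:A2} excludes $r=0$, since $\cL\ne0$. So $\cL$ is locally free of positive rank on a dense open set, and $k$ has characteristic zero by case (a). Now Lemma \ref{le:A2} shows that $\cL$ is locally a quotient of $\cO^r$. The kernel vanishes generically, so it is zero.
\end{proof}

\section{Comparison with perfect complexes}\label{app:B}
\subsection{Statement of the result}
Here $k$ is a field of characteristic zero, $X$ is a smooth separated $k$-scheme of finite type, $\cL$ is its tangent bundle and $E=\cO$. Chain complexes are totalized by direct sums.

A small DG-category $\fc$ has a pair $(\cP_\fc,\cN_\fc)$, defined as for an algebra but with composable strings of morphisms. Its complexes are the Hochschild complexes $C^\bullet(\fc)$ and $C_\bullet(\fc)$.

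Fix a finite affine cover $(Y_i)$ on whose members $\cL$ is free. For a non-empty set of indices $\sigma$ let $Y_\sigma=\bigcap_{i\in\sigma}Y_i$. Let $\Omega_\sigma$ be the algebra of polynomial forms on the simplex with vertex set $\sigma$. For a presheaf $\cG$ on affine opens, the Thom--Sullivan complex
\[
\TS(\cG)\subset\prod_\sigma\Omega_\sigma\otimes_k\cG(Y_\sigma)
\]
consists of the families which are compatible with restriction to faces. It is naturally quasi-isomorphic to the alternating \v Cech complex. The functor $\TS$ is lax symmetric monoidal, so it takes pairs to pairs. On each $Y_\sigma$ the complexes $\HC^\bullet$ and $\HC_\bullet$ are homotopy equivalent to bounded complexes of vector bundles, by the proof of Lemma \ref{le:dual}. So $\TS$ computes their hypercohomology.

As a model for $\Perf(X)$ we take bounded complexes of vector bundles, with morphism complexes $\TS(\uHom_\cO(-,-))$.

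\begin{theorem}\label{th:perf}
The pair $(\TS\cP_\st,\TS\cN_\st)$ is equivalent to the pair of $\Perf(X)$.
\end{theorem}
In particular the calculus of Theorem \ref{th:main} is isomorphic to the Tamarkin--Tsygan calculus of $\Perf(X)$. By \cite[Theorem 1.1]{CRV2}, it follows that $H^\bullet(X,\wedge^\bullet\cL)$ and $H^\bullet(X,\wedge^\bullet\cL^*)$, with their total gradings, the wedge product, the Schouten bracket, contraction and Lie derivative, depend only on the DG-category $\Perf(X)$.

\subsection{Proofs}
The first lemma is a chain level form of the derived invariance of the calculus \cite{AK}.

\begin{lemma}\label{le:B1}
Morita equivalent DG-categories have equivalent pairs.
\end{lemma}
\begin{proof}
Let $\fc'\subset\fc$ be a full subcategory whose inclusion is a Morita equivalence. Then $(\cP_\fc,\cN_\fc)\leftarrow(\cP_\fc,\cN_{\fc'})\to(\cP_{\fc'},\cN_{\fc'})$ is an equivalence, by Morita invariance of Hochschild complexes \cite{Ke1,Ke2}.

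Next let $F:\fc\to\fc'$ be the identity on objects and a surjective quasi-isomorphism on morphisms. The couples $(f,g)$ with $Ff=gF^{\otimes n}$ form an operad. In each arity it is the pullback of a surjective quasi-isomorphism along a quasi-isomorphism. So it maps quasi-isomorphically to $\cP_\fc$ and $\cP_{\fc'}$, and $\cN_\fc\to\cN_{\fc'}$ is a quasi-isomorphism of modules over it. This gives an equivalence. Surjectivity may be dropped, because the mapping path category of $F$, formed with forms on the interval, surjects onto both $\fc$ and $\fc'$.

Finally a Morita functor $F:\fc\to\fc'$ gives a quasi-isomorphism $\fc\to F^*\fc'$ which is the identity on objects. Both $F^*\fc'$ and $\fc'$ are full Morita equivalent subcategories of one DG-category, whose set of objects is the disjoint union of theirs.
\end{proof}

By \cite{BV} and the resolution property there is a finite set $\fa$ of vector bundles, containing $\cO$, which generates $D(\Qch X)$. Let $\fb\subset\Perf(X)$ be the full subcategory on $\fa$. It is Morita equivalent to $\Perf(X)$, and $N\mapsto\TS(\uHom_\cO(-,N))$ is an equivalence $D(\Qch X)\to D(\fb)$.

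For an affine open $Y$ let $\fa(Y)$ be the linear category with objects $\fa$ and morphisms $\Hom_\cO(G|_Y,G'|_Y)$. Let $\cD(Y)\subset\cP_{\fa(Y)}$ be the suboperad of poly-differential cochains, and put $\cM(Y)=\cN_{\fa(Y)}$ and $\cM_0(Y)=\cN_{\cO(Y)}$. These are presheaves. Restriction to the object $\cO$ gives $\cD\to\cP_\st$ and $\cM_0\subset\cM$. We also have the map $\cM_0\to\cN_\st$ given by
\[
a_0\otimes\cdots\otimes a_n\mapsto\Bigl(D_0\otimes\cdots\otimes D_n\mapsto\prod_iD_i(a_i)\Bigr).
\]
Since $\TS$ is lax symmetric monoidal, we obtain morphisms of pairs
\begin{multline}\label{eq:B}
(\cP_\fb,\cN_\fb)\leftarrow(\TS\cD,\cN_\fb)\to(\TS\cD,\TS\cM)\\
\leftarrow(\TS\cD,\TS\cM_0)\to(\TS\cP_\st,\TS\cN_\st).
\end{multline}

\begin{lemma}\label{le:B2}
For $Y=Y_\sigma$ and $R=\cO(Y)$ the following maps are quasi-isomorphisms:
\[
C^\bullet(\fa(Y))\leftarrow C^\bullet(\cD(Y))\to\HC^\bullet(Y),\qquad C_\bullet(\fa(Y))\leftarrow C_\bullet(R)\to\HC_\bullet(Y).
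\]
\end{lemma}
\begin{proof}
Antisymmetrization $\wedge^\bullet\cL(Y)\to\HC^\bullet(Y)$ is an $R$-linear homotopy equivalence. So by the Hochschild--Kostant--Rosenberg theorem the maps $\HC^\bullet(Y)\to C^\bullet(R)$ and $C_\bullet(R)\to\HC_\bullet(Y)$ are quasi-isomorphisms (see also \cite{Ye}).

For each $G\in\fa$ write $\id_G=\sum p_sq_s$ on $Y$, with $p_s:\cO\to G$ and $q_s:G\to\cO$. The usual proof of Morita invariance \cite[\S\S1.2, 1.5]{Lo} gives homotopy inverses to $C_\bullet(R)\to C_\bullet(\fa(Y))$ and $C^\bullet(\fa(Y))\to C^\bullet(R)$. These inverses and the homotopies only involve inserting, and composing with, the maps $p_s$ and $q_s$. So they preserve poly-differential cochains, and $C^\bullet(\cD(Y))\to\HC^\bullet(Y)$ is a homotopy equivalence. The remaining claim follows by two-out-of-three.
\end{proof}

Put $\fa_\sigma=\fa(Y_\sigma)$ and $\fb_\sigma=\Omega_\sigma\otimes_k\fa_\sigma$. We have DG-functors $\fb\to\fb_\sigma\leftarrow\fa_\sigma$, and the second is a quasi-equivalence.

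\begin{lemma}\label{le:B3}
For any $\fb_\sigma$-bimodule $M$, the maps $C^\bullet(\fb_\sigma,M)\to C^\bullet(\fb,M)$ and $C_\bullet(\fb,M)\to C_\bullet(\fb_\sigma,M)$ are quasi-isomorphisms.
\end{lemma}
\begin{proof}
Evaluation at a vertex $i\in\sigma$ is a quasi-equivalence $\fb_\sigma\to\fa_\sigma$, and $D(\fa_\sigma)=D(\Qch Y_\sigma)$. Let $j:Y_\sigma\to X$ be the inclusion. For a complex $N$ in $\Qch Y_\sigma$, evaluation at $i$ is a quasi-isomorphism of $\fb$-modules
\[
\TS(\uHom_\cO(-,j_*N))\to\Hom_\cO(j^*(-),N),
\]
because $Y_\sigma\subset Y_i$. So the restriction functor $D(\fb_\sigma)\to D(\fb)$ is identified with $j_*$, and it is fully faithful. Equivalently $\fb_\sigma\Lotimes_\fb\fb_\sigma\cong\fb_\sigma$. This says that the diagonal bimodule of $\fb$ induces that of $\fb_\sigma$, and both claims follow by change of rings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perf}]
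By Lemma \ref{le:B1} it suffices to show that \eqref{eq:B} is an equivalence. The last two arrows are equivalences by Lemma \ref{le:B2}. It remains to treat
\[
C^\bullet(\TS\cD)\to C^\bullet(\fb),\qquad C_\bullet(\fb)\to C_\bullet(\TS\cM).
\]
Filter $\TS(\cG)$ by the subcomplexes of families which vanish on simplices of dimension less than $m$. The filtration is finite. Its graded pieces are sums of complexes $\Omega^\circ_\sigma\otimes_k\cG(Y_\sigma)$, where $\Omega_\sigma^\circ\simeq k[-\dim\sigma]$ consists of the forms vanishing on the boundary. In particular $\fb$ is filtered by ideals, and the graded pieces are sums of the $\fb_\sigma$-bimodules $M_\sigma=\Omega^\circ_\sigma\otimes_k\fa_\sigma$. We filter the Hochschild complexes of $\fb$ through their coefficient bimodule.

Both maps preserve the filtrations. On graded pieces they factor as
\begin{gather*}
\Omega^\circ_\sigma\otimes_kC^\bullet(\cD(Y_\sigma))\xrightarrow{\ f\ }C^\bullet(\fb_\sigma,M_\sigma)\to C^\bullet(\fb,M_\sigma),\\
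C_\bullet(\fb,M_\sigma)\to C_\bullet(\fb_\sigma,M_\sigma)\xrightarrow{\ g\ }\Omega^\circ_\sigma\otimes_kC_\bullet(\fa_\sigma),
\end{gather*}
where $f$ is $\Omega_\sigma$-multilinear extension and $g$ multiplies the forms. The unlabelled arrows are quasi-isomorphisms by Lemma \ref{le:B3}.

Now use the quasi-equivalence $\fa_\sigma\to\fb_\sigma$. Composing $g$ with $C_\bullet(\fa_\sigma,M_\sigma)\to C_\bullet(\fb_\sigma,M_\sigma)$ gives an isomorphism, so $g$ is a quasi-isomorphism. Composing $f$ with restriction to $\fa_\sigma$ gives
\[
\Omega^\circ_\sigma\otimes_kC^\bullet(\cD(Y_\sigma))\to C^\bullet(\fa_\sigma,\Omega^\circ_\sigma\otimes_k\fa_\sigma).
\]
This map is natural in the complex $\Omega^\circ_\sigma$, which is homotopy equivalent to a shift of $k$. So it is a quasi-isomorphism by Lemma \ref{le:B2}, and hence so is $f$.
\end{proof}

\end{document}
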